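\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\bx}{\mathbf x}

\begin{document}

\title[Generalized cluster algebras and the Laurent phenomenon]
{Combinatorial properties of generalized cluster algebras
from the Laurent phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Cao and Li on generalized cluster
algebras over an arbitrary semifield: (i) the part of the exchange graph on
which a given set of cluster variables is present is connected; (ii) the
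equalities among cluster variables, and hence among clusters, depend only on
the product of the initial exchange matrix with the mutation degree matrix.
The only theorem we quote is the Laurent phenomenon. We do not assume the case
of classic cluster algebras, sign-coherence or positivity.

As applications, we recover the results of Cao and Li on $d$-vectors and on
compatible sets, with no further input.
\end{abstract}

\maketitle

\section{Introduction}

A cluster algebra, as defined by Fomin and Zelevinsky \cite{FZ1}, is generated
by cluster variables, which are produced from an initial cluster by repeated
binomial exchanges. Chekhov and Shapiro \cite{CS} allowed the exchange in
direction $k$ to be a polynomial of any degree $r_k$. The resulting
\emph{generalized cluster algebras} keep the Laurent phenomenon, and much of
their structure runs parallel to the classic case \cite{N1}.

Write $B$ for the initial exchange matrix and put
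$R=\operatorname{diag}(r_1,\dots,r_n)$. Cao and Li
\cite[Theorems 3.6 and 3.7]{CL} proved two results. First, any two seeds are
joined by a path in the exchange graph along which their common cluster
variables are never exchanged. Second, two generalized cluster algebras with
the same matrix $BR$ have the same cluster variables and clusters, up to a
natural bijection. We reprove both, for all mutation data and all coefficient
semifields (see Theorems \ref{thm:connected} and \ref{thm:bijection}).

The proof in \cite{CL} deduces the second result from the first. It reduces the
first to the classic case by means of the cluster formula, the duality between
$C$- and $G$-matrices and the separation formulas. The classic case, a
conjecture of Fomin and Zelevinsky, is taken from \cite{CL1}, which relies on
the scattering diagrams of \cite{GHKK}. Nakanishi \cite{N2} compared
generalized and classic patterns in another way, assuming Laurent positivity.
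That positivity was later proved in \cite{BLM}, using the generalized
scattering diagrams of \cite{M,CKM}.

Our proof needs none of this. We replace each cluster variable by the support
function of its Newton polytope, and make two observations.
\begin{itemize}
\item These functions obey a recursion that involves only $BR$, and they
distinguish cluster variables (Proposition \ref{prop:equal}). This proves the
second result directly.
\item They are convex in the coordinates of every seed. Computing the Poisson
bracket of two of them in two different seeds shows that they are all linear on
the positive cone of any seed (Proposition \ref{prop:linear}).
\end{itemize}
The second observation gives sign-coherence at once, and an induction along the
$n$-regular tree then gives connectedness.

Several ingredients have earlier sources. That the tropical recursion sees only
$BR$ is used for $d$-vectors in \cite{CL}, as is the device of applying the
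Laurent phenomenon in both directions. Tropical charts and their positive cones
come from Fock and Goncharov \cite{FG}, and Cao \cite{C2} uses Newton polytopes
to study cluster monomials. Lemma \ref{lem:bracket} is the piecewise linear
form of the compatible Poisson structures of \cite{GSV,BZ}, which are also
combined with tropicalization in \cite{C1}. Reading one pairing from both sides
is in the spirit of the duality conjectured in \cite{FG} and of theta
reciprocity \cite{CMMM}. Corollary \ref{cor:sign} is the sign-coherence of
$c$-vectors, due to \cite{DWZ,GHKK}; see \cite{LP} for an approach by a
recursive construction of polytopes. Lemma \ref{lem:walk} is a form of the
enough $g$-pairs property \cite{CL1}, which is closely related to Bongartz
completion \cite{CGY}. To our knowledge, the proof of Proposition
\ref{prop:linear} is new, and it is what makes the argument elementary.

Section 2 fixes the notation and sets up the tropical functions and their
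bracket. Section 3 proves the two theorems. The applications are in Section 4.

\section{Preliminaries}

\subsection{Generalized cluster algebras}
Put $[n]=\{1,\dots,n\}$ and $[a]_+=\max(a,0)$. Let $(\PP,\oplus,\cdot)$ be a
semifield. Its multiplicative group is torsion-free \cite[Section 5]{FZ1}, so
$\ZZ\PP$ is a domain whose units are the elements of $\pm\PP$. Let $\mathcal F$
be a field of rational functions in $n$ variables over the fraction field of
$\ZZ\PP$.

A \textbf{mutation pair} $(R,\mathbf z)$ consists of a matrix
$R=\operatorname{diag}(r_1,\dots,r_n)$ with positive integer diagonal entries
and elements $z_{k,q}\in\PP$, for $k\in[n]$ and $0\le q\le r_k$, such that
$z_{k,q}=z_{k,r_k-q}$ and $z_{k,0}=1$. We write $Z_k(T)=\sum_qz_{k,q}T^q$, and
$Z_k|_\PP(y)=\bigoplus_qz_{k,q}y^q$ for $y\in\PP$.

\begin{definition}
A \textbf{seed} $(B,\bx,\mathbf y)$ consists of a skew-symmetrizable
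$n\times n$ integer matrix $B$, a free generating tuple $\bx=(x_1,\dots,x_n)$
of $\mathcal F$, called a \textbf{cluster}, and a tuple $\mathbf y\in\PP^n$.
Its \textbf{$(R,\mathbf z)$-mutation} at $k\in[n]$ is the seed given by
$x_i'=x_i$ for $i\ne k$, by $y_k'=y_k^{-1}$, and by
\begin{align}
b'_{ij}&=\begin{cases}-b_{ij}&\text{if }k\in\{i,j\},\\
b_{ij}+r_k\bigl(b_{ik}[b_{kj}]_++[-b_{ik}]_+b_{kj}\bigr)&\text{otherwise},
\end{cases}\label{eq:b}\\
x_k'&=x_k^{-1}\prod_{i=1}^nx_i^{r_k[-b_{ik}]_+}\cdot
\frac{Z_k(\hat y_k)}{Z_k|_\PP(y_k)},
\qquad \hat y_k=y_k\prod_{i=1}^nx_i^{b_{ik}},\label{eq:x}\\
y_i'&=y_i\,y_k^{r_k[b_{ki}]_+}\,Z_k|_\PP(y_k)^{-b_{ki}}
\qquad(i\neq k).\label{eq:y}
\end{align}
\end{definition}

Mutation is an involution. Let $\TT_n$ be the $n$-regular tree, with the edges
at each vertex labeled bijectively by $[n]$. An
\textbf{$(R,\mathbf z)$-cluster pattern} $\mathcal S$ is a family of seeds
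$\Sigma_t=(B_t,\bx_t,\mathbf y_t)$, $t\in\TT_n$, such that crossing an edge
labeled $k$ mutates the seed at $k$. We denote the entries by $b^t_{ij}$,
$x_{i;t}$ and $y_{i;t}$. The \textbf{cluster variables} $x_{i;t}$ generate the
\textbf{$(R,\mathbf z)$-cluster algebra} $\mathcal A(\mathcal S)$ over
$\ZZ\PP$. The classic case is $R=I_n$.

\begin{theorem}[Laurent phenomenon \cite{FZ1,CS}; see also \cite{N1}]
\label{thm:laurent}
For all $t,u\in\TT_n$ and $j\in[n]$, we have
$x_{j;u}\in\ZZ\PP[x_{1;t}^{\pm1},\dots,x_{n;t}^{\pm1}]$.
\end{theorem}

\subsection{Exchange graph}
The seeds $\Sigma_t$ and $\Sigma_u$ are \textbf{equivalent} if some permutation
$\sigma$ of $[n]$ satisfies
\[
x_{j;u}=x_{\sigma(j);t},\qquad y_{j;u}=y_{\sigma(j);t},\qquad
b^u_{jk}=b^t_{\sigma(j)\sigma(k)}\qquad(j,k\in[n]).
\]
The \textbf{exchange graph} has the equivalence classes as vertices, and its
edges are induced by those of $\TT_n$. For $I\subseteq[n]$ and $v\in\TT_n$, let
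$\TT_I(v)$ be the subtree reached from $v$ along edges with labels in $I$.

\subsection{Principal coefficients and tropical cluster variables}
Fix $t_0\in\TT_n$ and put $A_t=B_tR$. By \eqref{eq:b}, these matrices follow
the classic rule:
\begin{equation}\label{eq:a}
a'_{ij}=-a_{ij}\ \text{ if }k\in\{i,j\},\qquad
a'_{ij}=a_{ij}+a_{ik}[a_{kj}]_++[-a_{ik}]_+a_{kj}\ \text{ otherwise}.
\end{equation}
If $D$ is a skew-symmetrizer of $B_{t_0}$, then
$S=RD=\operatorname{diag}(s_1,\dots,s_n)$ is one of $A_{t_0}$, and hence of
every $A_t$. Extend $A_t$ to a $2n\times n$ matrix
$\widetilde A_t=(a^t_{ij})$ by placing $I_n$ below $A_{t_0}$ and applying
\eqref{eq:a} to all rows.

Let $\mathcal S^\circ$ be the classic pattern with exchange matrices $A_t$ and
principal coefficients at $t_0$ \cite{FZ4}. Its coefficients lie in the
tropical semifield on $n$ generators, which we denote by
$x^\circ_{n+1;t},\dots,x^\circ_{2n;t}$ for every $t$. Its exchange relation
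along an edge from $t$ to $t'$ labeled $k$ is
\begin{equation}\label{eq:prin}
x^\circ_{k;t}\,x^\circ_{k;t'}=\prod_{i=1}^{2n}(x^\circ_{i;t})^{[a^t_{ik}]_+}
+\prod_{i=1}^{2n}(x^\circ_{i;t})^{[-a^t_{ik}]_+}.
\end{equation}

We now tropicalize. Let $\xi_{1;t_0},\dots,\xi_{2n;t_0}$ be the coordinate
functions on $E=\RR^{2n}$. Along the same edge, put $\xi_{i;t'}=\xi_{i;t}$ for
$i\ne k$ and
\begin{equation}\label{eq:trop}
\xi_{k;t}+\xi_{k;t'}=\max\Bigl(\sum_{i=1}^{2n}[a^t_{ik}]_+\xi_{i;t},\
\sum_{i=1}^{2n}[-a^t_{ik}]_+\xi_{i;t}\Bigr).
\end{equation}
This defines functions $\xi_{i;t}:E\to\RR$ that \emph{depend only on
$B_{t_0}R$}. The right side of \eqref{eq:trop} is symmetric in $t,t'$ and does
not involve $\xi_{k;t}$. So each $(\xi_{1;t},\dots,\xi_{2n;t})$ is a piecewise
linear homeomorphism $E\to\RR^{2n}$, which we call the \textbf{chart $t$}. A
function is \textbf{$t$-linear} if it is linear in this chart. For $i>n$ we
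write $\xi_i$ for $\xi_{i;t}$, and we let $E_0$ be the common zero set of
$\xi_{n+1},\dots,\xi_{2n}$. Every chart maps $E_0$ onto $\RR^n\times\{0\}$.

Define $t$-linear functions and an open cone by
\[
\eta_{k;t}=\sum_{i=1}^{2n}a^t_{ik}\xi_{i;t}\quad(k\in[n]),\qquad
K_t=\{p\in E:\eta_{k;t}(p)>0\text{ for all }k\in[n]\}.
\]
Dropping $t$, and marking $t'$ by a prime, we have
\begin{gather}
\xi_k'=-\xi_k+\sum_i[-a_{ik}]_+\xi_i+[\eta_k]_+,\label{eq:xi}\\
\eta_k'=-\eta_k,\qquad
\eta_j'=\eta_j+[a_{kj}]_+\eta_k-a_{kj}[\eta_k]_+\quad(j\ne k).\label{eq:eta}
\end{gather}
Here \eqref{eq:xi} restates \eqref{eq:trop}, and \eqref{eq:eta} follows by
substituting \eqref{eq:a} and \eqref{eq:xi} into
$\eta'_j=\sum_ia'_{ij}\xi'_i$.

Let $\mathcal F_t^+$ be the set of quotients of nonzero polynomials in $\bx_t$
with coefficients in $\ZZ_{\ge0}\PP$. It is closed under sums, products and
quotients, so it contains all cluster variables by \eqref{eq:x}.

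\begin{lemma}\label{lem:newton}
Let $t,u\in\TT_n$ and $j\in[n]$.

{\rm(i)} On $E_0$ we have $\xi_{j;u}=\max_m\sum_{i=1}^nm_i\xi_{i;t}$, where $m$
runs over the exponents in the Laurent expansion of $x_{j;u}$ in $\bx_t$ over
$\ZZ\PP$.

{\rm(ii)} On $E$ we have $\xi_{j;u}=\max_m\sum_{i=1}^{2n}m_i\xi_{i;t}$, where
$m$ runs over the exponents in the Laurent expansion of $x^\circ_{j;u}$ in
$x^\circ_{1;t},\dots,x^\circ_{2n;t}$ over $\ZZ$.
\end{lemma}

\begin{proof}
Both expansions exist by Theorem \ref{thm:laurent}. For (i), fix $p\in E_0$.
Give $x_{i;t}$ the weight $\xi_{i;t}(p)$, give the coefficients the weight $0$,
and let $\deg$ be the largest weight of a term of a Laurent polynomial. As
$\ZZ\PP$ is a domain, $\deg$ extends to a homomorphism
$\mathcal F^\times\to\RR$. On $\mathcal F_t^+$ it satisfies
$\deg(f+g)=\max(\deg f,\deg g)$, because nothing cancels over a common
denominator. In particular, in every seed,
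\[
\deg Z_k(\hat y_k)=[r_k\deg\hat y_k]_+
=\Bigl[\sum_{i=1}^na_{ik}\deg x_i\Bigr]_+.
\]
So $\deg$ turns \eqref{eq:x} into \eqref{eq:xi} evaluated at $p$, and
$\deg x_{j;u}=\xi_{j;u}(p)$ by induction on the distance from $t$ to $u$. Part
(ii) follows in the same way from \eqref{eq:prin} and \eqref{eq:trop}, with
$p\in E$ and weights on all $2n$ variables.
\end{proof}

Thus \emph{every $\xi_{j;u}$ is convex in every chart}. A $t$-linear function
that agrees with $\xi_{j;u}$ on a nonempty open set is called a
\textbf{$t$-piece} of $\xi_{j;u}$. By (ii), the $t$-pieces are finite in
number, have integer coefficients, and have $\xi_{j;u}$ as their maximum.

\begin{corollary}\label{cor:rigid}
Let $f=\sum_{i=1}^{2n}m_i\xi_{i;t}$ and $g=\sum_{i=1}^{2n}m'_i\xi_{i;u}$, with
$m_i,m_i'\ge0$ for $i\le n$. If $f=g$ on a nonempty open set, then $f=g$ on
$E$.
\end{corollary}

\begin{proof}
In the chart $t$, the function $g-f$ is convex and vanishes on an open set, so
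$g\ge f$. By symmetry $f\ge g$.
\end{proof}

\subsection{A Poisson bracket}
For piecewise linear functions $f,g$ on $E$, put
\[
\{f,g\}=(\nabla f)^{\rm T}\Lambda\,\nabla g,\qquad
\Lambda=\begin{pmatrix}0&S\\-S&SA_{t_0}\end{pmatrix}.
\]
The matrix $\Lambda$ is skew-symmetric and invertible. The function $\{f,g\}$
is defined and locally constant outside finitely many hyperplanes, and
statements about brackets always ignore such an exceptional set. On an open
set, $\{f,g\}$ depends only on the restrictions of $f$ and $g$.

\begin{lemma}\label{lem:bracket}
For every $t$, the bracket of two $t$-linear functions is constant, and this
bilinear form on $t$-linear functions is nondegenerate. For $i\in[2n]$ and
$j,k\in[n]$,
\begin{equation}\label{eq:dual}
\{\xi_{i;t},\eta_{j;t}\}=s_j\delta_{ij},\qquad\text{and hence}\qquad
\{\eta_{k;t},\eta_{j;t}\}=s_ja^t_{jk}.
\end{equation}
\end{lemma}

\begin{proof}
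At $t_0$ this holds because $\Lambda\widetilde A_{t_0}=\binom S0$. Assume it at
$t$, and mutate at $k$. For $i\ne k$ we have $\{\xi_i,\eta_k\}=0$. So
$\{\xi_i,\xi_k'\}$ is constant by \eqref{eq:xi}, and
$\{\xi_i,\eta_j'\}=\{\xi_i,\eta_j\}$ for all $j$ by \eqref{eq:eta}. Also
$\{\xi_k',\eta_k\}=-s_k$, which gives $\{\xi'_k,\eta'_k\}=s_k$.

Let $\theta$ be $1$ where $\eta_k>0$ and $0$ elsewhere. For $j\ne k$,
\[
\{\xi_k',\eta_j\}=s_j\bigl([-a_{jk}]_++\theta a_{jk}\bigr)
=s_k\bigl([a_{kj}]_+-\theta a_{kj}\bigr).
\]
Since $\eta_j'=\eta_j+([a_{kj}]_+-\theta a_{kj})\eta_k$, we get
$\{\xi_k',\eta_j'\}=0$. Finally, the form is nondegenerate because $\Lambda$ is
invertible and the gradients of the coordinates of a chart form a basis at a
generic point.
\end{proof}

By \eqref{eq:dual}, the functions $\eta_{1;t},\dots,\eta_{n;t}$ are linearly
independent. So they map $K_t$ onto $\RR_{>0}^n$, and the closure
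$\overline{K_t}$ is the set where they are all nonnegative.

\section{Main results}

Throughout, $\mathcal S$ is an arbitrary $(R,\mathbf z)$-cluster pattern.

\begin{proposition}\label{prop:equal}
For $t,u\in\TT_n$ and $i,j\in[n]$, the following are equivalent:
\[
\text{\rm(a) }x_{j;u}=x_{i;t};\qquad
\text{\rm(b) }\xi_{j;u}=\xi_{i;t}\text{ on }E_0;\qquad
\text{\rm(c) }\xi_{j;u}=\xi_{i;t}\text{ on }E.
\]
\end{proposition}

\begin{proof}
Lemma \ref{lem:newton}(i) shows that (a) implies (b). Assume (b). By the same
lemma, every exponent $m$ of $x_{j;u}$ in $\bx_t$ satisfies
$\sum_lm_lw_l\le w_i$ for all $w\in\RR^n$, so $m$ is the unit vector $e_i$.
Thus $x_{j;u}=c\,x_{i;t}$ with $c\in\ZZ\PP$. Expanding $x_{i;t}$ in $\bx_u$
shows that $c^{-1}\in\ZZ\PP$ too, so $c\in\pm\PP$. As $c\in\mathcal F_t^+$, the
sign is $+$.

Setting every $x_{l;t}$ to $1$ and replacing $+$ by $\oplus$ defines a
semifield homomorphism $\mathcal F_t^+\to\PP$ that fixes $\PP$. By
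\eqref{eq:x} and induction, it sends every cluster variable to $1$. Hence
$c=1$, which is (a).

The pattern $\mathcal S^\circ$ has the same functions $\xi$. So, by what we
have just proved, (b) also gives $x^\circ_{j;u}=x^\circ_{i;t}$, and (c) follows
from Lemma \ref{lem:newton}(ii). Clearly (c) implies (b).
\end{proof}

The next proposition is the key step towards connectedness.

\begin{proposition}\label{prop:linear}
For all $t,u\in\TT_n$ and $j\in[n]$, the function $f=\xi_{j;u}$ agrees with a
single $t$-piece on the whole of $K_t$.
\end{proposition}

\begin{proof}
We compute the $n$ brackets $\{\xi_{i;t},f\}$, $i\in[n]$, in two charts.

First identify $E$ with $\RR^{2n}$ by the chart $u$. By Lemma
\ref{lem:bracket}, the vector $w=(\{\xi_{l;u},f\})_{l\in[2n]}$ is constant, and
$\{h,f\}=h(w)$ for every $u$-linear $h$. Let $M_i$ be the largest value of
$h(w)$ over the $u$-pieces $h$ of $\xi_{i;t}$. Then
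\begin{equation}\label{eq:max}
\{\xi_{i;t},f\}\le M_i\quad\text{on }E\qquad(i\in[n]).
\end{equation}
Let $O$ be the open unit ball with center $\lambda w$, where $\lambda>0$ is
large. On $O$, a piece with $h(w)<M_i$ is smaller than a piece with $h(w)=M_i$.
Since $\xi_{i;t}$ is the maximum of its pieces, equality holds in
\eqref{eq:max} on $O$, \emph{for all $i\in[n]$ at once}.

Now use the chart $t$. Let $g^*$ be a $t$-piece of $f$ that agrees with $f$ on
a nonempty open subset of $O$, and let $g$ be any $t$-piece of $f$. Brackets of
$t$-linear functions are constant, so they can be evaluated on any nonempty
open set. This gives $\{\xi_{i;t},g^*\}=M_i\ge\{\xi_{i;t},g\}$, and therefore
\[
c_i:=s_i^{-1}\{\xi_{i;t},g^*-g\}\ge0\qquad(i\in[n]).
\]
For $i>n$, the function $\xi_i$ is also a coordinate of the chart $u$. So
$\{\xi_i,f\}$ is constant, and $\{\xi_i,g^*-g\}=0$. By \eqref{eq:dual}, the
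functions $g^*-g$ and $\sum_kc_k\eta_{k;t}$ thus have the same bracket with all
$2n$ coordinates of the chart $t$. By nondegeneracy,
\[
g^*-g=\sum_{k=1}^nc_k\eta_{k;t}.
\]
This is nonnegative on $K_t$ for every $g$, so $f=g^*$ on $K_t$.
\end{proof}

\begin{corollary}\label{cor:sign}
For $t,u\in\TT_n$ there is a matrix $C^t_u=(c_{ij})\in GL_n(\ZZ)$ such that
\begin{equation}\label{eq:c}
\eta_{j;u}=\sum_{i=1}^nc_{ij}\eta_{i;t},\quad\text{and hence}\quad
\{\xi_{i;t},\eta_{j;u}\}=s_ic_{ij},\quad\text{on }K_t.
\end{equation}
Each column of $C^t_u$ is nonnegative or nonpositive. Accordingly, $\eta_{j;u}$
is positive on all of $K_t$ or negative on all of $K_t$.
\end{corollary}

\begin{proof}
Start with $C^t_t=I_n$, and suppose that $C^t_u\in GL_n(\ZZ)$ satisfies
\eqref{eq:c}. By \eqref{eq:xi} and Proposition \ref{prop:linear},
$[\eta_{k;u}]_+$ agrees on $K_t$ with a $t$-linear function. If $\eta_{k;u}$ is
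negative somewhere on $K_t$, that linear function vanishes on an open set and
so is zero. Hence $\eta_{k;u}$ does not take both signs on $K_t$, and the
$k$-th column is nonnegative or nonpositive. Now $[\eta_{k;u}]_+$ is
$\eta_{k;u}$ or $0$ on $K_t$. So \eqref{eq:eta} produces the matrix at the
$k$-neighbor of $u$ by unimodular column operations, and the induction
continues.
\end{proof}

\begin{proposition}\label{prop:seed}
If $K_t\subseteq K_u$, then $\Sigma_t$ and $\Sigma_u$ are equivalent.
\end{proposition}

\begin{proof}
On $K_t$, all $\eta_{i;t}$ and all $\eta_{j;u}$ are positive. So the integer
matrices $C^t_u$ and $C^u_t$ are both nonnegative, and comparing their defining
equations on $K_t$ shows that they are mutually inverse. They are therefore
permutation matrices: for some $\sigma$, we have
$\eta_{k;u}=\eta_{\sigma(k);t}$ on $K_t$ for all $k\in[n]$.

\emph{The clusters.} By Proposition \ref{prop:linear}, for $j\in[n]$ we have
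$\xi_{j;u}=\sum_{i=1}^{2n}m_{ij}\xi_{i;t}$ on $K_t$, with $m_{ij}\in\ZZ$.
Taking the bracket with $\eta_{k;u}=\eta_{\sigma(k);t}$ gives
$s_k\delta_{jk}=s_{\sigma(k)}m_{\sigma(k)j}$. So the numbers
$s_k/s_{\sigma(k)}$ are positive integers. Their product is $1$, so they all
equal $1$, and
\[
\xi_{j;u}=\xi_{\sigma(j);t}+\sum_{i>n}m_{ij}\xi_i
\]
on $K_t$. By Corollary \ref{cor:rigid} this holds on $E$. Thus
$\xi_{j;u}=\xi_{\sigma(j);t}$ on $E_0$, and $x_{j;u}=x_{\sigma(j);t}$ by
Proposition \ref{prop:equal}.

\emph{The matrices.} The second formula in \eqref{eq:dual}, evaluated on $K_t$,
gives $a^u_{jk}=a^t_{\sigma(j)\sigma(k)}$ for $j,k\in[n]$. To pass from $A$ to
$B$, suppose that an integer $q>1$ divides the $k$-th column of every $A_v$.
Let $p\in E_0$ have coordinate vector $e_k$ in the chart $t$. By
\eqref{eq:trop}, all $\xi_{i;v}(p)$ are integers, and crossing an edge labeled
$k$ negates $\xi_{k;v}(p)$ modulo $q$. If $N$ edges between $t$ and $u$ have
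the label $k$, then
\begin{equation}\label{eq:mod}
\delta_{\sigma(k)k}=\xi_{k;u}(p)\equiv(-1)^N\pmod q.
\end{equation}
Taking $q=r_k$ shows that $\sigma$ fixes every $k$ with $r_k>1$. It permutes
the other indices, for which $Z_k=1+T$. So $r_{\sigma(k)}=r_k$ and
$Z_{\sigma(k)}=Z_k$ for all $k$, and $b^u_{jk}=b^t_{\sigma(j)\sigma(k)}$.

\emph{The coefficients.} Suppose first that the $k$-th column of $B_u$ is zero.
Then it is zero in every $B_v$, and \eqref{eq:mod} with $q=3$ shows that
$\sigma(k)=k$ and that $N$ is even. Mutation at $k$ inverts $y_k$, and by
\eqref{eq:y} the other mutations fix it. So $y_{k;u}=y_{k;t}$.

Otherwise $X=\prod_ix_{i;u}^{b^u_{ik}}$ is a nonconstant Laurent monomial. Let
$u'$ be the $k$-neighbor of $u$, and $t'$ the $\sigma(k)$-neighbor of $t$. By
\eqref{eq:trop} we have $\xi_{k;u'}=\xi_{\sigma(k);t'}$ on $E_0$, so
$x_{k;u'}=x_{\sigma(k);t'}$ by Proposition \ref{prop:equal}. Now \eqref{eq:x}
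gives
\[
\frac{Z_k(y_{k;u}X)}{Z_k|_\PP(y_{k;u})}
=\frac{Z_k(y_{\sigma(k);t}X)}{Z_k|_\PP(y_{\sigma(k);t})}.
\]
Dividing the coefficient of $X^{r_k}$ by the constant term, we get
$y_{k;u}^{r_k}=y_{\sigma(k);t}^{r_k}$. Since $\PP$ is torsion-free,
$y_{k;u}=y_{\sigma(k);t}$.
\end{proof}

\begin{lemma}\label{lem:walk}
Let $I\subseteq[n]$ and $v,t\in\TT_n$. There is $u\in\TT_I(v)$ such that
$\eta_{i;u}>0$ on $K_t$ for all $i\in I$.
\end{lemma}

\begin{proof}
For $t=v$, take $u=v$. Suppose that $u$ works for $t$, and let $t'$ be the
$k$-neighbor of $t$. By \eqref{eq:eta}, the facet
$W=\{p\in\overline{K_t}:\eta_{k;t}(p)=0\}$ lies in $\overline{K_{t'}}$. It has
dimension $2n-1$, whereas two distinct functions $\eta_{j;u}$ vanish together
only on a set of dimension $2n-2$. (Changes of chart are piecewise linear
homeomorphisms, so they preserve dimension.) Choose $p\in W$ at which at most
one $\eta_{j;u}$ vanishes.

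Since $p\in\overline{K_t}$, we have $\eta_{i;u}(p)\ge0$ for $i\in I$. Since
$p\in\overline{K_{t'}}$, Corollary \ref{cor:sign} shows that any of the
functions $\eta$ that is positive at $p$ is positive on $K_{t'}$. So $u$ works
for $t'$ unless $\eta_{j;u}(p)=0$ for some $j\in I$.

In that case, let $u'\in\TT_I(v)$ be the $j$-neighbor of $u$. For
$i\in I\setminus\{j\}$, \eqref{eq:eta} gives
$\eta_{i;u'}(p)=\eta_{i;u}(p)>0$, so both functions are positive on $K_{t'}$.
One of $\eta_{j;u}$ and $\eta_{j;u'}=-\eta_{j;u}$ is positive on $K_{t'}$ as
well. So $u$ or $u'$ works for $t'$.
\end{proof}

\begin{theorem}\label{thm:connected}
Let $U$ be a set of cluster variables of an $(R,\mathbf z)$-cluster algebra
$\mathcal A(\mathcal S)$. The subgraph of the exchange graph induced by the
seeds that contain $U$ is connected. More precisely, if
$U=\{x_{j;v}:j\in[n]\setminus I\}$ is contained in $\bx_t$, then $\Sigma_t$ is
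equivalent to $\Sigma_u$ for some $u\in\TT_I(v)$.
\end{theorem}

\begin{proof}
Take $u$ from Lemma \ref{lem:walk}, so that $\eta_{j;u}>0$ on $K_t$ for
$j\in I$. For $j\notin I$ we have $x_{j;u}=x_{j;v}=x_{i;t}$ for some $i$, and
so $\xi_{j;u}=\xi_{i;t}$ by Proposition \ref{prop:equal}. By \eqref{eq:c} and
\eqref{eq:dual},
\[
s_ic_{ij}=\{\xi_{j;u},\eta_{j;u}\}=s_j>0.
\]
By Corollary \ref{cor:sign}, $\eta_{j;u}>0$ on $K_t$ in this case too. Thus
$K_t\subseteq K_u$, and $\Sigma_t$ is equivalent to $\Sigma_u$ by Proposition
\ref{prop:seed}. Every seed on the path from $v$ to $u$ contains $U$.
\end{proof}

\begin{theorem}\label{thm:bijection}
Let $\mathcal A(\mathcal S)$ be an $(R,\mathbf z)$-cluster algebra and
$\mathcal A(\overline{\mathcal S})$ an
$(\overline R,\overline{\mathbf z})$-cluster algebra, over possibly different
semifields. Assume that $B_{t_0}R=\overline B_{t_0}\overline R$.

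{\rm(i)} For all $t,u\in\TT_n$ and $i,j\in[n]$, we have $x_{i;t}=x_{j;u}$ if
and only if $\overline x_{i;t}=\overline x_{j;u}$.

{\rm(ii)} The rule $x_{i;t}\mapsto\overline x_{i;t}$ is a bijection between the
two sets of cluster variables, and it induces a bijection between the two sets
of clusters.
\end{theorem}

\begin{proof}
The two patterns have the same functions $\xi_{i;t}$, so (i) follows from the
equivalence of (a) and (b) in Proposition \ref{prop:equal}. By (i), the rule in
(ii) and its inverse are well defined, and they match $\bx_t$ with
$\overline{\bx}_t$ for every $t$.
\end{proof}

\section{Applications of the main results}

\begin{corollary}
Two seeds with the same set of cluster variables are equivalent. The two
algebras in Theorem \ref{thm:bijection} have isomorphic exchange graphs.
\end{corollary}

\begin{proof}
The first claim is the case $I=\emptyset$ of Theorem \ref{thm:connected}. With
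Theorem \ref{thm:bijection}, it shows that both exchange graphs are the same
quotient of $\TT_n$.
\end{proof}

The next two theorems contain \cite[Theorems 4.1 and 4.3]{CL}, which were
deduced there from the classic case \cite{CL1}. The $k$-th component of the
\textbf{$d$-vector} of a cluster variable $x$ with respect to $\bx_v$ is minus
the least exponent of $x_{k;v}$ in the Laurent expansion of $x$. Two cluster
variables are \textbf{compatible} if some cluster contains both.

\begin{theorem}\label{thm:d}
Let $x$ be a cluster variable of $\mathcal A(\mathcal S)$.

{\rm(i)} The $k$-th component of the $d$-vector of $x$ with respect to $\bx_v$
depends only on $x'=x_{k;v}$ and $x$. Denote it by $d(x',x)$.

{\rm(ii)} If $U$ lies in a cluster and $d(x',x)\le0$ for all $x'\in U$, then
$U\cup\{x\}$ lies in a cluster.

{\rm(iii)} The integer $d(x',x)$ is $-1$ if $x'=x$, is $0$ if $x'$ and $x$ are
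distinct and compatible, and is positive otherwise.
\end{theorem}

\begin{proof}
Write $x=x_{i;t}$, and let $p_{k;v}\in E_0$ have coordinate vector $-e_k$ in
the chart $v$.

(i) By Lemma \ref{lem:newton}(i), the component is $\xi_{i;t}(p_{k;v})$. By
\eqref{eq:trop}, the point $p_{k;v}$ does not move when $v$ crosses an edge
with a label other than $k$. Now apply Theorem \ref{thm:connected} with
$U=\{x'\}$.

(ii) Write $U=\{x_{l;v}:l\in[n]\setminus I\}$, and take $u$ from Lemma
\ref{lem:walk}. Let $g=\sum_{l=1}^{2n}m_l\xi_{l;u}$ be a $u$-piece of
$\xi_{i;t}$ that agrees with it on a nonempty open subset of $K_t$. For
$l\in I$ we have $s_lm_l=\{g,\eta_{l;u}\}=s_ic_{il}\ge0$ by Corollary
\ref{cor:sign}. For $l\in[n]\setminus I$ we have
\[
-m_l=g(p_{l;u})\le\xi_{i;t}(p_{l;u})=d(x_{l;u},x)\le0.
\]
So $\xi_{i;t}=g$ on $E$ by Corollary \ref{cor:rigid}.

A sum of convex functions is linear only if each summand is affine. Hence
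$\xi_{l;u}$ is $t$-linear whenever $l\le n$ and $m_l>0$. Let
$\gamma_l\in\ZZ^n$ list its coefficients on $\xi_{1;t},\dots,\xi_{n;t}$. This
vector is nonzero, since $\xi_{l;u}$ does not vanish identically on $E_0$. Its
$k$-th entry is nonnegative by \eqref{eq:xi}, since $\xi_{l;u}$ is convex in
the chart of the $k$-neighbor of $t$. As $\sum_lm_l\gamma_l=e_i$, some
$\gamma_l$ equals $e_i$. Then $x=x_{l;u}$ by Proposition \ref{prop:equal}, so
$\bx_u$ contains $U\cup\{x\}$.

(iii) If $x'$ and $x$ are compatible, compute $d(x',x)$ in a cluster containing
both. If they are not, apply (ii) to $U=\{x'\}$.
\end{proof}

\begin{theorem}
A set of cluster variables is pairwise compatible if and only if it lies in a
cluster. The clusters are exactly the maximal pairwise compatible sets.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:d} and induction, every finite pairwise compatible set lies
in a cluster. In particular, no pairwise compatible set has more than $n$
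elements. The converse is clear, and the last claim follows because all
clusters have $n$ elements.
\end{proof}

\end{document}
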